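\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\lev}{\mathfrak l}
\newcommand{\PGL}{\mathrm{PGL}_n}
\newcommand{\Sp}{\mathrm{Sp}_{2n}(\R)}
\newcommand{\wh}{\widehat}
\newcommand{\Left}{\mathrm{left}}
\newcommand{\Right}{\mathrm{right}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\rl}{\mathrm l}
\newcommand{\rr}{\mathrm r}
\newcommand{\ro}{\mathrm o}
\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
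\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[The symplectic structure along a geodesic lamination]
{The symplectic structure of character varieties along an arbitrary geodesic lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonahon, S\"ozen and Zeybek computed the Atiyah-Bott-Goldman form of the $\PGL(\R)$--Hitchin component in the coordinates attached to a maximal geodesic lamination. We prove such a formula for every Lie group with a nondegenerate invariant form, every geodesic lamination, maximal or not, and every representation that is Anosov along this lamination. There is one term for each complementary region and one for each switch of a train track. We also show that the Anosov hypothesis is the exact condition under which the infinite products relating a representation to its invariants converge.
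\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $S$ be a closed oriented hyperbolic surface. Let $G$ be a real or complex Lie group whose Lie algebra $\g$ carries a nondegenerate $G$--invariant symmetric bilinear form $B$. The infinitesimal deformations of a representation $\rho\colon\pi_1(S)\to G$ form the space $H^1(S;\g_{\Ad\rho})$, on which the \emph{Atiyah-Bott-Goldman form} \cite{AB, Gol} is given by
$$
\omega(V_1,V_2)=\big\langle B(V_1\smallsmile V_2),[S]\big\rangle.
$$

This form tends to become simple when $S$ is cut along disjoint geodesics. For hyperbolic metrics, this was shown by Wolpert \cite{Wol} for a pair of pants decomposition, and by S\"ozen and Bonahon \cite{SB} for a maximal geodesic lamination. For the Hitchin component of $\PGL(\R)$, Sun and Zhang \cite{SZ} treated maximal laminations with finitely many leaves. Bonahon, S\"ozen and Zeybek \cite{BSZ} then treated all maximal laminations, and proved that $\omega$ has constant coefficients in the triangle and shearing invariants of Bonahon and Dreyer \cite{BD}. Their theorem concerns one family of groups, one component of the character variety, and laminations whose complement consists of ideal triangles. We remove these three restrictions.

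Call $h\in\g$ \emph{hyperbolic} if $\ad h$ is diagonalizable with real eigenvalues. The signs of the eigenvalues split $\g$ as $\n^-(h)\oplus\lev(h)\oplus\n^+(h)$. We write $N^\pm(h)=\exp\n^\pm(h)$, and we call the centralizer $L(h)$ of $h$ in $G$ its \emph{Levi subgroup}. Let $\lambda$ be a nonempty geodesic lamination. An \emph{Anosov framing} of $\rho$ along $\lambda$ assigns to each unit vector $v$ tangent to $\lambda$ a hyperbolic element $H(v)$ of the fiber of the flat bundle $\g_{\Ad\rho}$, continuously and with locally constant conjugacy class, so that:
\begin{itemize}
\item $H(-v)=-H(v)$, and $H$ is parallel along the leaves;
\item parallel transport along the leaf, in the direction of $v$, contracts $\n^+(H(v))$ at a uniform exponential rate.
\end{itemize}
We say that $\rho$ is \emph{Anosov along $\lambda$} when it is endowed with such a framing. A representation that is Anosov in the usual sense \cite{Lab, GW}, for a parabolic subgroup conjugate to its opposite, is Anosov along every lamination. The condition along one lamination is much weaker \cite{Wan, MMMZ}, and many nondiscrete representations satisfy it.

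To define invariants, thicken $\lambda$ to a train track neighborhood $\Phi$. Its switches correspond to the corners of the components $U$ of $S-\Phi$, and these corners cut $\partial\Phi$ into arcs called \emph{sides}. (A boundary curve with no corner receives an auxiliary one; see \S\ref{subsect:Tracks}.) Along each side, choose a parallel frame in which $H$ takes a fixed standard value. This produces three kinds of elements of $G$.
\begin{enumerate}
\item The holonomy past a corner $s$ factors as $b_s=u_s\ell_s$, where the \emph{Stokes factor} $u_s$ lies in a group $N^+(h)$ and $\ell_s$ lies in a fixed coset of $L(h)$. These elements replace the triangle invariants.
\item The holonomy across an oriented branch $e$ can be corrected by a slithering map, an infinite product with one factor for each passage of a spike of $S-\lambda$ through $e$. The result $g_e$ lies in a fixed coset of a Levi subgroup. These elements replace the shearing invariants. At each switch they satisfy
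$g_{e_s^\Out}=g_{e_s^\Right}\,\ell_s\,g_{e_s^\Left}$.
\item A system of arcs cutting $U$ into a disk has holonomies $x_j$. The boundary of the disk, read counterclockwise, is a word $w_U$ in the $b_s$ and the $x_j^{\pm1}$, whose product is $1$.
\end{enumerate}

For maps $f_1,\dots,f_m$ from a manifold to $G$, define the \emph{bracket} of the word $f_1\cdots f_m$ as the $2$--form
\begin{equation}
\label{eqn:Bracket}
[f_1|\cdots|f_m]=\tfrac12\sum_{i<j}B(\eta_i\wedge\eta_j),
\qquad
\eta_i=\Ad(f_1\cdots f_{i-1})\big(df_i\,f_i^{-1}\big).
\end{equation}
Here $B(\eta\wedge\eta')(V_1,V_2)=B(\eta(V_1),\eta'(V_2))-B(\eta(V_2),\eta'(V_1))$.

\begin{thm}
\label{thm:Main}
Let $\lambda$ be any geodesic lamination in $S$, and let $\rho\colon\pi_1(S)\to G$ be Anosov along $\lambda$. Then, on $H^1(S;\g_{\Ad\rho})$,
$$
\omega=\sum_{U\text{ component of }S-\Phi}[w_U]\ -\sum_{s\text{ switch of }\Phi}\big[\,g_{e_s^\Right}\,\big|\,\ell_s\,\big|\,g_{e_s^\Left}\big].
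$$
\end{thm}

Both sums are finite. The first involves only holonomies in the complementary regions, and the second only elements of cosets of Levi subgroups. When these subgroups are abelian, the second sum has constant coefficients in logarithmic coordinates. The formula also holds at the singular points of the character variety.

The $g_e$ and $\ell_s$ are the holonomies of a new flat bundle over $\Phi$, the \emph{Levi connection}, in which $H$ is parallel in all directions. Call it \emph{contracting} if $H$ is an Anosov framing for it. The next statement says that the invariants are coordinates, and gives a meaning to their differentials in Theorem~\ref{thm:Main}.

\begin{thm}
\label{thm:Coordinates}
Fix the standard values of $H$ on the sides. The invariants $(g_e,u_s,x_j)$ give a bijection between
\begin{itemize}
\item the conjugacy classes of representations with an Anosov framing of this type along $\lambda$, and
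\item the solutions of the equations $w_U=1$ whose Levi connection is contracting, modulo changes of the frames by Levi subgroups.
\end{itemize}
The correspondence is smooth in both directions, and holomorphic if $G$ is complex. At every point, it identifies $H^1(S;\g_{\Ad\rho})$ with the solutions of the linearized equations modulo infinitesimal changes of these frames.
\end{thm}

To rebuild $\rho$, one transports each Stokes factor $u_s$ along its spike with the Levi connection, and multiplies the resulting copies across each branch. One may ask whether this can be done under a weaker hypothesis than uniform contraction, since the construction sees only finitely many half-leaves. The answer is negative.

\begin{thm}
\label{thm:Sharp}
Suppose that no component of $\lambda$ is a closed geodesic. For a Levi connection, the following are equivalent.
\begin{enumerate}
\item It is contracting.
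\item Along each of the finitely many spikes, the norm of the parallel transport of $\n^+(H)$ tends to $0$.
\item For every choice of the Stokes factors, their transported copies tend to $1$ along the spikes.
\end{enumerate}
For $G=\PGL(\R)$ or $\PGL(\C)$ with $H$ regular, it suffices that {\upshape(3)} hold for one choice in which the factor of each spike is a regular unipotent.
\end{thm}

The components excluded here contain no spike, so they pose no convergence problem. Theorem~\ref{thm:Sharp} is about convergence, and does not address analytic continuation of the divergent products.

We make Theorem~\ref{thm:Main} explicit in two cases where $\lambda$ is maximal. The first is that of the \emph{$n$--pleated surfaces} of Maloni, Martone, Mazzoli and Zhang \cite{MMMZ}. These are the representations into $\PGL(\C)$ that are Anosov along $\lambda$ with $H$ regular, and for which the three flags of each triangle of $S-\lambda$ are in general position. Their triangle invariants $\tau^{abc}(U,s)$ and shearing invariants $\sigma^a(e)$ take values in $\C/2\pi\mathrm i\mathbb Z$. Let $U_s$ be the triangle with corner $s$, set $t^a(s)=\sum_{b+c=n-a}\tau^{abc}(U_s,s)$, and choose a corner $s_U$ of each triangle $U$.

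\begin{cor}
\label{cor:Pleated}
On the whole space of $n$--pleated surfaces, and for the Killing form $B$,
\begin{align*}
\omega&=\sum_U\ \sum_{\substack{a+b+c=n\\a'+b'+c'=n}}\tfrac12C^{abc}_{a'b'c'}\,d\tau^{abc}(U,s_U)\wedge d\tau^{a'b'c'}(U,s_U)\\
&\qquad+\sum_s\sum_{a,a'}C_{aa'}\,d\sigma^a(e_s^\Left)\wedge d\sigma^{a'}(e_s^\Right)\\
&\qquad+\sum_s\sum_{a,a'}C_{aa'}\big(d\sigma^a(e_s^\Right)-d\sigma^a(e_s^\Left)\big)\wedge dt^{a'}(s),
\end{align*}
where $C_{aa'}=\min\{a,a'\}\,(n-\max\{a,a'\})$ and
$$
C^{abc}_{a'b'c'}=
\begin{cases}
a'b-ab'&\text{if }(a-a')(b-b')\geq0\\
b'c-bc'&\text{if }(b-b')(c-c')\geq0\\
ac'-a'c&\text{if }(a-a')(c-c')\geq0.
\end{cases}
$$
\end{cor}

On the Hitchin component this is the main theorem of \cite{BSZ}. The space of $n$--pleated surfaces has $n$ components (see the introduction of \cite{MMMZ}), and analytic continuation from \cite{BSZ} reaches only one of them.

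In the second case the Levi subgroup is not abelian. A maximal representation into $\Sp$ has shearing invariants $A_e\in\mathrm{GL}_n(\R)$, which satisfy $A_{\overline e}=-A_e^{\mathsf T}$ for the reversed branch $\overline e$, and $A_{e_s^\Out}=A_{e_s^\Right}A_{e_s^\Left}$. They are analogous to the noncommutative coordinates of \cite{AGRW} for surfaces with boundary.

\begin{cor}
\label{cor:Maximal}
On every component of maximal representations into $\Sp$, and for $B(X,Y)=\Tr XY$,
$$
\omega=\sum_s\Tr\Big(dA_{e_s^\Left}\,A_{e_s^\Left}^{-1}\wedge A_{e_s^\Right}^{-1}\,dA_{e_s^\Right}\Big).
$$
\end{cor}

Theorems~\ref{thm:Coordinates} and \ref{thm:Sharp} are proved in \S\ref{sect:Slithering} and \S\ref{sect:Domain}. We evaluate the right-hand side of Theorem~\ref{thm:Main} for the two corollaries in \S\ref{sect:Examples}, and prove the theorem itself in \S\ref{sect:Proof}. The proof in \cite{BSZ} estimates a cocycle on thinner and thinner train tracks. Ours keeps the train track fixed. Since $\n^+$ is orthogonal to $\lev\oplus\n^+$, unipotent factors can be moved through a bracket without changing it. Each switch then makes the expected contribution, up to correction terms attached to its three branches, and these cancel exactly in the sum.

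Several ingredients come from earlier work. Slithering maps are due to Bonahon and Dreyer \cite{BD}, following Bonahon \cite{Bon}, and Pfeil \cite{Pfe} used similar products for general parabolic subgroups. For maximal laminations, Theorem~\ref{thm:Coordinates} is a variant of the parametrizations of \cite{Bon, BD, MMMZ} in the groups treated there. Calderon and Farre \cite{CF} parametrized hyperbolic metrics along nonmaximal measured laminations. Inserting unipotent factors along rays is the non-abelianization of Gaiotto, Moore and Neitzke \cite{GMN}. For $\mathrm{SL}_2(\C)$ and dense rays it was studied by Fenyes \cite{Fen}, and by Horn and M\"oller \cite{HM}, whose gluing data correspond to our Stokes factors. The bracket belongs to the quasi-Hamiltonian formalism \cite{AMM}, in the form given by \v Severa \cite{Sev}; see also Bertola and Korotkin \cite{BK}. Its interplay with finitely many Stokes factors underlies Boalch's fission spaces \cite{Boa}. Finally, \S\ref{subsect:Pleated} uses the eruptions of Sun, Wienhard and Zhang \cite{SWZ} and a trace computation from \cite{SZ, BSZ}.

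\section{Geodesic laminations and Anosov framings}

\subsection{Train track neighborhoods}
\label{subsect:Tracks}

See \cite{CEG, PH} for the following standard facts. The lamination $\lambda$ is nowhere dense. It consists of finitely many minimal sublaminations and finitely many isolated leaves, and each half-leaf accumulates on a single minimal sublamination. The complement $S-\lambda$ has finitely many \emph{spikes}, each bounded by two asymptotic half-leaves.

We fix a trivalent train track neighborhood $\Phi$ of $\lambda$, as in \cite[\S1.2]{BSZ}. It is a union of rectangles, the \emph{branches}, foliated by \emph{ties} transverse to $\lambda$. We require the following properties, which hold for a small metric neighborhood of $\lambda$ after a perturbation. Every tie meets $\lambda$. The corners of $S-\Phi$ are in bijection with the spikes. From each corner $s$ issues a ray $r_s\subset\Phi-\lambda$, transverse to the ties, which runs out the corresponding spike. For a tie $k$, each component of $k-\lambda$ meets the union of the rays in one point, except for the two end components, which miss it.

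At a switch $s$, the branches $e_s^\Right$ and $e_s^\Left$ are oriented toward $s$ and arrive on the right and on the left. The branch $e_s^\Out$ is oriented away from $s$, in the direction of $r_s$. When $s$ is understood, we use the subscripts $\rr$, $\rl$, $\ro$ for these three branches. Each side is oriented with $S-\Phi$ on its left. Thus the side $\beta_s$ that ends at $s$ is the left side of $e_s^\Right$, and the side $\beta_s'$ that starts at $s$ is the right side of $e_s^\Left$.

On each component of $\partial\Phi$ with no corner, we choose an \emph{auxiliary corner} $s$, and regard the tie through $s$ as a switch with two branches. Orient these branches so that $s$ is on their left, and call them $e_s^\Right$ and $e_s^\Out$. Such a switch has no ray and no left branch. In all formulas, the group elements attached to its left branch and its Stokes factor are equal to $1$.

Choose a tie $k_e$ inside each branch. For an oriented branch $e$, order $K_e=k_e\cap\lambda$ from right to left. A \emph{gap} of $K_e$ is a component $J$ of $k_e-\lambda$ with both endpoints $J^-<J^+$ in $K_e$. It is crossed by one ray. Its \emph{depth} $\delta(J)$ is $m$ if this crossing is the $m$--th time that the ray meets one of the ties $k_e$. Each ray has one gap of each depth, so that
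$$
\sum_J\delta(J)^p\,\theta^{\delta(J)}<\infty\qquad\text{for all }p\geq0\text{ and }0<\theta<1.
$$
A \emph{step} along a leaf is the passage from one tie $k_e$ to the next. At a switch, the leaves identify $K_\ro$ with $K_\rr$ followed by $K_\rl$. These two parts are separated by the gap $J_s$ of depth $1$ of $r_s$.

Two leaves in the same branch can enter different branches only by passing on opposite sides of a corner, whose ray then lies between them. Consequently, if all the gaps between $x$, $y\in K_e$ have depth at least $m$, the leaves through $x$ and $y$ cross the same branches for $m-1$ steps in each direction. After $t<m$ steps, the gaps between them have depth at least $m-t$.

\subsection{Connections}
\label{subsect:Connections}

Consider a flat principal $G$--bundle over $\Phi$, with a parallel frame on each side. A path from a side $\beta$ to a side $\beta'$ has \emph{holonomy} $f\in G$ if the frame of $\beta'$, transported back along the path, is the frame of $\beta$ multiplied on the right by $f$. Let $\wh g_e$ be the holonomy of $k_e$ from right to left, and let $b_s$ be the holonomy from $\beta_s$ to $\beta_s'$ past $s$. Then
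\begin{equation}
\label{eqn:Connection}
\wh g_{\overline e}=\wh g_e^{\,-1},\qquad \wh g_\ro=\wh g_\rr\,b_s\,\wh g_\rl.
\end{equation}
Conversely, any family $\wh g$ satisfying the first relation defines such a bundle, with $b_s$ determined by the second. We call it a \emph{connection}. Connections form a manifold $\mathcal C$, with one factor $G$ for each branch. A flat bundle over $S$ with frames on the sides is a connection together with elements $x_j$ such that $w_U=1$ for all $U$.

Over an oriented branch $e$, we always trivialize the bundle by the frame of the right side of $e$. The changes of trivialization are then $\wh g_e$ from $\overline e$ to $e$, the identity from $e_s^\Right$ to $e_s^\Out$, and $\wh g_\rr b_s$ from $e_s^\Left$ to $e_s^\Out$.

\subsection{Anosov framings and Stokes data}
\label{subsect:Stokes}

Let $h$ be hyperbolic. We give its adjoint orbit the topology of the manifold $G/L(h)$. Since $\ad h$ is invertible on the graded nilpotent algebra $\n^\pm(h)$, the map $X\mapsto\Ad(\exp X)h$ is a diffeomorphism from $\n^\pm(h)$ to $h+\n^\pm(h)$. It follows that
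\begin{equation}
\label{eqn:Chart}
(X^-,X^+)\longmapsto\Ad(\exp X^-\exp X^+)\,h
\end{equation}
is injective on $\n^-(h)\times\n^+(h)$. Near $0$, it is a chart of the orbit. By invariance, $B$ makes $\n^\pm(h)$ orthogonal to $\lev(h)\oplus\n^\pm(h)$, and pairs $\n^+(h)$ perfectly with $\n^-(h)=\n^+(-h)$.

A \emph{type} assigns a hyperbolic element $h_\beta$ to each side $\beta$. For an oriented branch $e$ with right side $\beta$, set $h_e=-h_\beta$; the sign reflects that $\beta$ and $e$ have opposite orientations. We require each coset
$$
W_e=\{g\in G;\ \Ad(g)h_{\overline e}=-h_e\}
$$
to be nonempty. The type is fixed from now on.

An Anosov framing $\wh H$ of a connection is defined as in the Introduction. We require that its restriction $\wh H_e$ to $K_e$, with the leaves oriented by $e$, be a continuous map to the orbit of $h_e$. Every Anosov framing is of this kind for some type, once $\Phi$ is thin enough. Contraction means that there are $C>0$ and $\theta<1$ such that $m$ steps of transport along any oriented leaf have norm at most $C\theta^m$ on $\n^+(\wh H)$. Reversing the orientation, backward transport contracts $\n^-(\wh H)$ in the same way.

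The frames are \emph{adapted} if $\wh H_e(\min K_e)=h_e$ for every $e$. The leaf closest to a side is the same all along that side. Adapted frames therefore exist, and they are unique up to the group $\mathbf L=\prod_\beta L(h_\beta)$.

A \emph{Levi connection} is a connection $g$ with $g_e\in W_e$ for all $e$. We denote its corner holonomies by $\ell_s$, so that $g_\ro=g_\rr\ell_sg_\rl$. We have $\Ad(\ell_s)h_{\beta_s'}=-h_{\beta_s}$ at a genuine corner, and $\ell_s\in L(h_{\beta_s})$ at an auxiliary one. The constants $h_e$ then fit together into a parallel section $H$ over the orientation cover of $\Phi$.

A \emph{Stokes datum} $(g,u)$ is a Levi connection together with an element $u_s\in N^+(h_{\beta_s})$ for each genuine corner. Stokes data form a manifold. We let $\X$ be the subset of those whose Levi connection is contracting.

\section{The symplectic structure}

\subsection{Brackets}

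\begin{lem}
\label{lem:Bracket}
The bracket \eqref{eqn:Bracket} has the following properties.
\begin{enumerate}
\item $[f_1|\cdots|f_m]=[f_1|\cdots|f_{i-1}|\,f_i\cdots f_j\,|f_{j+1}|\cdots|f_m]+[f_i|\cdots|f_j]$.
\item $[f_m^{-1}|\cdots|f_1^{-1}]=-[f_1|\cdots|f_m]$, and $[f|f^{-1}]=0$.
\item Suppose that $\Ad(f)h'=h$ for constant hyperbolic elements $h$, $h'$, and that $u$ takes its values in $N^+(h')$, or in $N^-(h')$. Then $[f|u]=[fuf^{-1}|f]=0$. Consequently, replacing two consecutive entries $f$, $u$ of a bracket by $fuf^{-1}$, $f$ does not change the bracket.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying $f_i,\dots,f_j$ together replaces $\eta_i,\dots,\eta_j$ by their sum. This deletes the pairs inside the block, whose total is $[f_i|\cdots|f_j]$ by invariance of $B$. This proves (1).

The $1$--forms of the inverse word are the $-\Ad(f_1\cdots f_m)^{-1}\eta_i$, in reverse order. Since $B(\eta\wedge\eta')=-B(\eta'\wedge\eta)$, this gives the first part of (2). For the second, $\eta_2=-\eta_1$.

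In general, $[f|f']=\frac12B(f^{-1}df\wedge df'f'^{-1})$. In each of the two brackets of (3), one of these $1$--forms takes values in $\lev$ and the other in $\n^\pm$, for the same hyperbolic element. Both brackets therefore vanish, and the last assertion follows from (1).
\end{proof}

\subsection{A cellular description of the form}

A class in $H^1(S;\g_{\Ad\rho})$ is represented by a first order variation of the $\wh g_e$ and $x_j$ that satisfies the linearized equations $w_U=1$. Coboundaries correspond to variations of the frames.

\begin{lem}
\label{lem:Cellular}
For every representation and every choice of frames,
$$
\omega=\sum_U[w_U]-\sum_s[\wh g_\rr|b_s|\wh g_\rl].
$$
\end{lem}

\begin{proof}
In each side, collapse to a point a segment containing the endpoints of all the ties $k_e$ and of all the cutting arcs. This gives a cell decomposition of $S$, with one face for each region $U$ and one for each switch.

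For a triangulation, $\omega$ is the sum over the triangles of $\frac12B(\eta\wedge\eta')$, where $\eta$ and $\eta'$ are the values of the cocycle on two consecutive edges, oriented counterclockwise \cite[\S6.1]{BSZ}. On a face with counterclockwise boundary word $f_1\cdots f_m$, the values of the cocycle on the edges, in the frame of the initial vertex, are the forms $\eta_i$ of \eqref{eqn:Bracket}. Subdividing the face from this vertex shows that it contributes $[f_1|\cdots|f_m]$.

The face of $U$ has boundary word $w_U$. The face of $s$ has boundary word $\wh g_\rl^{\,-1}b_s^{-1}\wh g_\rr^{\,-1}\wh g_\ro$, whose bracket is $-[\wh g_\rr|b_s|\wh g_\rl]$ by Lemma~\ref{lem:Bracket}.
\end{proof}

\section{Slithering maps}
\label{sect:Slithering}

The form $B$ plays no role in \S\S\ref{subsect:Products}--\ref{subsect:Cutting}. The results there hold for any Lie group, which will be useful in \S\ref{subsect:Smooth}.

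\subsection{Ordered products}
\label{subsect:Products}

A map $F$ from $K_e$ to a riemannian manifold is \emph{tame} if there are $C>0$ and $\theta<1$ such that
$$
\dist\big(F(x),F(y)\big)\leq C\sum_{J\text{ between }x\text{ and }y}\theta^{\delta(J)}
$$
for all $x$, $y\in K_e$. Distances are truncated at $1$. Tame maps are continuous, and smooth functions of finitely many tame maps are tame.

\begin{lem}
\label{lem:Products}
$ $
\begin{enumerate}
\item A tame map with $F(J^-)=F(J^+)$ for every gap $J$ is constant.
\item Let $f_J=\exp X_J\in G$ with $X_J=O(\theta^{\delta(J)})$, $\theta<1$. There is a unique tame map $\Sigma\colon K_e\to G$ with $\Sigma(\min K_e)=1$ and $\Sigma(J^+)=\Sigma(J^-)f_J$ for all $J$. Its value at $x$ is the limit, uniform in $x$, of the ordered products of the $f_J$ over finite sets exhausting the gaps below $x$.
\item The same holds for the rule $\Sigma(J^+)=f_J\Sigma(J^-)$, with products taken in the reverse order.
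\end{enumerate}
\end{lem}

\begin{proof}
In (1), the triangle inequality lets us omit any finite set of gaps from the bound on $\dist(F(x),F(y))$. This distance is therefore $0$.

For (2), use a left invariant metric on $G$. All the finite products lie in a compact set, on which $\Ad$ and its inverse are bounded. Inserting a factor $f_J$ anywhere in such a product moves it by $O(\|X_J\|)$, so the products converge uniformly. The limit has the required jumps, and it is tame by left invariance. If $\Sigma'$ is another solution, then $\Sigma'\Sigma^{-1}$ is constant by (1). Taking inverses gives (3).
\end{proof}

\subsection{From Stokes data to connections}
\label{subsect:Regluing}

Let $(g,u)$ be a Stokes datum. Using the frame of $\beta_s$, consider $u_s$ as an automorphism of the fiber at $s$, and transport it along $r_s$ with the Levi connection. For a gap $J$ of $K_e$ crossed by $r_s$, let $u_J\in G$ be the result if $r_s$ runs in the direction of $e$, and its inverse otherwise. Thus $u_J\in N^+(h_e)$ in the first case and $u_J\in N^-(h_e)$ in the second. These elements obey two rules, which determine them by induction on the depth.
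\begin{itemize}
\item[(R1)] Replacing $e$ by $\overline e$ replaces $u_J$ by $g_e^{-1}u_J^{-1}g_e$.
\item[(R2)] At a switch, the elements attached to the gaps of $K_\ro$ are, in order: those of $K_\rr$; the element $g_\rr u_sg_\rr^{-1}$ for $J_s$; and those of $K_\rl$ conjugated by $g_\rr\ell_s$.
\end{itemize}

Suppose now that $(g,u)\in\X$. A ray crosses the same branches as the two leaves bounding its spike, so $\log u_J=O(\theta^{\delta(J)})$. The \emph{slithering map} $\Sigma_e\colon K_e\to G$ is the tame map given by Lemma~\ref{lem:Products}(2) with $f_J=u_J$. Define
\begin{equation}
\label{eqn:Regluing}
\wh g_e=\Sigma_e(\max K_e)\,g_e,\qquad b_s=u_s\ell_s,\qquad \wh H_e=\Ad(\Sigma_e)h_e.
\end{equation}

\begin{lem}
\label{lem:Regluing}
The family $\wh g$ is a connection with corner holonomies $b_s$, and $\wh H$ is an Anosov framing of it for which the frames are adapted.
\end{lem}

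\begin{proof}
Multiply the rules (R1) and (R2) over the gaps below a given point. This gives
\begin{equation}
\label{eqn:Intertwine}
\Sigma_{\overline e}=\wh g_e^{\,-1}\Sigma_e\,g_e,
\qquad
\Sigma_\ro=
\begin{cases}
\Sigma_\rr&\text{on }K_\rr\\
(\wh g_\rr b_s)\,\Sigma_\rl\,(g_\rr\ell_s)^{-1}&\text{on }K_\rl.
\end{cases}
\end{equation}
Evaluating at the last points of $K_{\overline e}$ and $K_\ro$ gives \eqref{eqn:Connection}. Compare \eqref{eqn:Intertwine} with the changes of trivialization of \S\ref{subsect:Connections}. It says that the $\Sigma_e$ define a continuous isomorphism over $\lambda$, from the bundle of $g$ to that of $\wh g$, which commutes with transport along the leaves. This isomorphism sends $H$ to $\wh H$. As $\lambda$ is compact, $\wh H$ is an Anosov framing. The frames are adapted because $\Sigma_e(\min K_e)=1$.
\end{proof}

\subsection{From connections to Stokes data}
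\label{subsect:Cutting}

\begin{lem}
\label{lem:Jumps}
Let $\wh H$ be an Anosov framing of a connection. Then each $\wh H_e$ is tame. For each gap $J$ of $K_e$, there is a unique $v_J\in N^\pm(\wh H_e(J^-))$ such that
$$
\wh H_e(J^+)=\Ad(v_J)\wh H_e(J^-),
$$
where the sign is $+$ if the ray crossing $J$ runs in the direction of $e$, and $-$ otherwise. In addition, $\log v_J=O(\theta^{\delta(J)})$.
\end{lem}

\begin{proof}
Since $K_e$ is nowhere dense, the gaps of depth less than $m$ cut it into pieces whose diameters tend to $0$ as $m\to\infty$. By uniform continuity, there is $m_0$ with the following property. If all the gaps between $x$ and $y$ have depth at least $m_0$, then
\begin{equation}
\label{eqn:Compare}
\wh H_e(y)=\Ad(\exp X^-\exp X^+)\wh H_e(x)
\end{equation}
with $X^\pm\in\n^\pm(\wh H_e(x))$ and $\|X^\pm\|\leq1$.

Suppose that the smallest depth between $x$ and $y$ is $m\geq m_0$. By \S\ref{subsect:Tracks}, the property applies for $m-m_0$ steps in each direction. The bundle is flat on the strip between the two leaves and \eqref{eqn:Chart} is injective, so the $X^\pm$ are parallel along the way. Thus $X^+$ is obtained from a vector of norm at most $1$ by $m-m_0$ steps of forward transport, and $X^-$ by as many steps of backward transport. Both are therefore $O(\theta^m)$, which proves that $\wh H_e$ is tame.

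Now orient the leaves in the direction of a ray, and let $x$, $y$ be the endpoints of one of its gaps, of depth at least $m_0$. The property applies at all later steps, so $X^-=0$. The vector $X^+$ is parallel along the ray, and therefore decays like $\theta^{\delta(J)}$. Transporting the relation \eqref{eqn:Compare} back along the ray takes care of the gaps of small depth. We set $v_J=\exp X^+$. The other case follows by reversing $e$, and uniqueness follows from \S\ref{subsect:Stokes}.
\end{proof}

\begin{prop}
\label{prop:Bijection}
The formulas \eqref{eqn:Regluing} define a bijection from $\X$ to the set of pairs $(\wh g,\wh H)$, where $\wh g$ is a connection and $\wh H$ is an Anosov framing for which the frames are adapted.
\end{prop}

\begin{proof}
If $(\wh g,\wh H)$ comes from $(g,u)$, then $v_J=\Sigma_e(J^-)u_J\Sigma_e(J^-)^{-1}$ by uniqueness in Lemma~\ref{lem:Jumps}. Hence
\begin{equation}
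\label{eqn:LeftJumps}
\Sigma_e(\min K_e)=1,\qquad\Sigma_e(J^+)=v_J\Sigma_e(J^-).
\end{equation}
By Lemma~\ref{lem:Products}(3), the pair $(\wh g,\wh H)$ determines $\Sigma_e$. It then determines $g_e$, $\ell_s$ and $u_s=b_s\ell_s^{-1}$. This proves injectivity.

Conversely, given $(\wh g,\wh H)$, let $\Sigma_e$ be the tame solution of \eqref{eqn:LeftJumps}, and set $g_e=\Sigma_e(\max K_e)^{-1}\wh g_e$. The map $\Ad(\Sigma_e)^{-1}\wh H_e$ is tame and has no jumps, so it is constantly equal to $h_e$. At $\max K_e$ we have $\wh H_e=-\Ad(\wh g_e)h_{\overline e}$, since the frames are adapted. It follows that $g_e\in W_e$.

At a genuine corner, $\wh H_\ro(J_s^-)=\Ad(\wh g_\rr)h_{\beta_s}$. We can therefore write $v_{J_s}=\wh g_\rr u_s\wh g_\rr^{\,-1}$ with $u_s\in N^+(h_{\beta_s})$. At every corner, set $\ell_s=u_s^{-1}b_s$.

We claim that \eqref{eqn:Intertwine} holds. Its right-hand sides are tame, and equal to $1$ at the first points of $K_{\overline e}$ and $K_\ro$. By uniqueness in Lemma~\ref{lem:Jumps}, the $v_J$ are compatible with the changes of trivialization, and are inverted when the order is reversed. The right-hand sides therefore satisfy the jump rule \eqref{eqn:LeftJumps} at all gaps other than $J_s$. At $J_s$, they pass from $\wh g_\rr g_\rr^{-1}$ to
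$$
\wh g_\rr b_s\ell_s^{-1}g_\rr^{-1}=v_{J_s}\,\wh g_\rr g_\rr^{-1},
$$
as required. The claim follows from uniqueness in Lemma~\ref{lem:Products}.

Evaluating \eqref{eqn:Intertwine} at the last points gives $g_{\overline e}=g_e^{-1}$ and $g_\ro=g_\rr\ell_sg_\rl$. Thus $(g,u)$ is a Stokes datum. As in Lemma~\ref{lem:Regluing}, the $\Sigma_e$ form an isomorphism over $\lambda$ sending $H$ to $\wh H$, so $g$ is contracting. Finally, \eqref{eqn:Intertwine} shows that the elements $\Sigma_e(J^-)^{-1}\Sigma_e(J^+)$ obey (R1) and (R2). They are therefore the $u_J$. Hence $\Sigma_e$ is the slithering map of $(g,u)$, and $(\wh g,\wh H)$ is the image of $(g,u)$.
\end{proof}

\subsection{Differentiability}
\label{subsect:Smooth}

\begin{lem}
\label{lem:Smooth}
The set $\X$ is open in the manifold of Stokes data. Locally on $\X$, there is $\theta<1$ such that the derivatives of order $p$ of $\log u_J$ are $O(\delta(J)^p\theta^{\delta(J)})$. The finite products converge to $\Sigma_e$ locally uniformly on $\X$, together with all their derivatives.
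\end{lem}

\begin{proof}
One step of transport is a linear map $\n^+(h_e)\to\n^+(h_{e'})$, which depends smoothly on $g$. Contraction is equivalent to the existence of $m$ such that every leaf segment of $m$ steps has transport of norm less than $1$. This involves finitely many products of these maps. It is therefore an open condition, and the constants $C$, $\theta$ are locally uniform.

Up to sign and a change of trivialization, $\log u_J$ is the image of $\log u_s$ under a product of $\delta(J)$ such maps. A derivative of order $p$ is a sum of $O(\delta(J)^p)$ terms. Each term contains at most $p$ differentiated factors, and at most $p+1$ blocks of consecutive undifferentiated ones. Each block follows a leaf, so the term is $O(\theta^{\delta(J)})$.

For the last assertion, apply Lemma~\ref{lem:Products}, with a slightly larger $\theta$, in the Lie group of $p$--jets of maps to $G$.
\end{proof}

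Let $\mathbf G$ be the group of changes of frames, with one factor $G$ for each side. Consider the manifold $\mathcal Y=(\X\times\mathbf G)/\mathbf L$. By Proposition~\ref{prop:Bijection}, it is in bijection with the set of connections endowed with an Anosov framing, the frames now being arbitrary. Forgetting the framing defines a map $\pi\colon\mathcal Y\to\mathcal C$. By Lemma~\ref{lem:Smooth}, this map is smooth, and holomorphic if $G$ is complex.

\begin{prop}
\label{prop:Etale}
The map $\pi$ is a local diffeomorphism.
\end{prop}

\begin{proof}
We first compare dimensions, one component of $\Phi$ at a time. In such a component, all the $h_\beta$ are conjugate up to sign. Let $\nu$ be the common dimension of the spaces $\n^\pm(h_\beta)$, so that $\dim L(h_\beta)=\dim G-2\nu$. Suppose that there are $E$ branches, $q$ genuine corners and $q'$ auxiliary ones. There are then $q+q'$ sides, and $2E=3q+2q'$. The contribution to $\dim\mathcal Y$ is
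$$
E(\dim G-2\nu)+q\nu+2(q+q')\nu=E\dim G,
$$
which is also the contribution to $\dim\mathcal C$.

To see that $d\pi$ is injective, use the tangent group $TG=G\ltimes\g$. The $h_\beta$ are hyperbolic for $TG$, with Levi and unipotent subgroups $TL(h_\beta)$ and $TN^\pm(h_\beta)$. A vector tangent to $\X$ is thus a Stokes datum for $TG$. It is contracting by the estimate in the proof of Lemma~\ref{lem:Smooth}. That lemma also shows that \eqref{eqn:Regluing} for $TG$ is the differential of \eqref{eqn:Regluing} for $G$. Consequently, Proposition~\ref{prop:Bijection} for $TG$ identifies $T\mathcal Y$ with the set of $TG$--connections endowed with an Anosov framing, and $d\pi$ forgets the framing.

A vector in the kernel of $d\pi$ is then a framing $(\wh H,\dot H)$ of a $TG$--connection $(\wh g,0)$. Here $\dot H$ is a continuous section of $[\g,\wh H]=\n^-(\wh H)\oplus\n^+(\wh H)$ which is parallel along the leaves. It is bounded along every complete leaf, so contraction forces both of its components to vanish. The framing $(\wh H,0)$ corresponds to the zero vector.
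\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:Coordinates}}]
The bijection of Proposition~\ref{prop:Bijection} commutes with $\mathbf L$, and satisfies $b_s=u_s\ell_s$. The words $w_U$ involve only the $b_s$ and the $x_j$. Adjoining the $x_j$, imposing the equations $w_U=1$ and dividing by $\mathbf L$ therefore gives the stated bijection.

By Proposition~\ref{prop:Etale}, the product of $\pi$ with the identity on the $x_j$ is a local diffeomorphism. It is $\mathbf G$--equivariant, and matches the two systems of equations. This gives smoothness in both directions. It also identifies the solutions of the linearized equations on the two sides, and dividing by the infinitesimal action of $\mathbf G$ gives the last assertion.
\end{proof}

\section{The domain of convergence}
\label{sect:Domain}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:Sharp}}]
Clearly (1) implies (2). The vector $\log u_J$ is, up to sign, the transport of $\log u_s$, and $\exp$ is a proper embedding of $\n^\pm$. So (2) and (3) are equivalent.

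For $\PGL$ with $H$ regular, the transport along a ray acts by diagonal matrices in suitable frames. It multiplies each entry of $\log u_s$ just above the diagonal by a simple root. When $u_s$ is regular, these entries are nonzero. If the $u_J$ tend to $1$, then all the simple roots tend to $0$, hence so do all the positive roots. This gives (2).

It remains to show that (2) implies (1). The \emph{norm} of an oriented leaf segment will mean the norm of its transport on $\n^+(H)$. It depends only on the sequence of branches crossed. Because $B$ pairs $\n^+(H)$ with $\n^+(-H)$, reversing a segment changes its norm by a bounded factor.

Consider a leaf bounding a spike, oriented into this spike. Followed backward from the corner $s$, it runs along a side of $\Phi$ and then out a spike. By (2), the segment of $m$ steps of this leaf that ends at $J_s$ therefore has norm at most $\epsilon_m$, for a sequence $\epsilon_m\to0$. We can use the same sequence for all these leaves, and take it nonincreasing with $\epsilon_1\geq1$.

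It suffices to show that each point of each $K_e$ is the end of a segment of norm at most $\frac12$. Indeed, compactness then bounds the lengths of the segments needed, and concatenating them gives exponential decay. Fix an oriented leaf $\gamma$, parametrized by its steps, and let $\lambda_0$ be the minimal sublamination on which its past accumulates.

If $\lambda_0$ is a closed geodesic, it is not a component of $\lambda$, so some spike spirals onto it. By (2), the holonomy of $\n^+(H)$ around $\lambda_0$ has spectral radius less than $1$ for one orientation, hence for both. The past of $\gamma$ eventually follows $\lambda_0$, and we are done.

Suppose now that $\lambda_0$ is not closed. Let $q$ be the number of spikes, and choose $M$ such that $\epsilon_1^{q-1}\epsilon_M\leq\frac12$. There is an integer $m$ such that, far enough in the past of $\gamma$, no sequence of $m$ consecutive branches has a period at most $qM$. Otherwise a limit would give a leaf of $\lambda_0$ with a periodic sequence of branches. Such a leaf is closed, since distinct points of $K_e$ are separated by a gap and so have distinct sequences.

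Say that a time $t$ is \emph{marked by $s$} if the oriented branches of $\gamma$ at the times $t,\dots,t+m-1$ are the first $m$ branches of the ray $r_s$. The key observation is the following.
\begin{itemize}
\item[$(*)$] If an oriented leaf $\gamma'$ crosses the same branches as $\gamma$ at the times $t,\dots,t+m-1$, and if $t$ is not marked, then it also crosses the same branch at time $t-1$.
\end{itemize}
Indeed, if the branches at time $t-1$ differ, the two leaves merge at a switch $s$. The ray $r_s$ is then trapped between them for as long as they stay together, and $t$ is marked by $s$.

There are marked times arbitrarily far in the past. Otherwise, take two equal sequences of $m$ branches in the far past, and apply $(*)$ repeatedly to $\gamma$ and a time shift of $\gamma$. This would make the past of $\gamma$ periodic.

Let $t'<t$ be consecutive marked times, with $t$ marked by $s$. One of the two leaves bounding the spike of $s$ arrives at $s$ through the same branch as $\gamma$. It crosses the same branches as $\gamma$ from time $t-1$ to time $t+m-1$. By $(*)$, it does so from time $t'$ on. The segment of $\gamma$ from $t'$ to $t$ therefore has norm at most $\epsilon_{t-t'}$.

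In the far past, two times marked by the same corner are more than $qM$ apart, by the choice of $m$. Among $q+1$ consecutive marked times, two are marked by the same corner. One of the $q$ segments that they delimit consequently has at least $M$ steps, and the union of these segments has norm at most $\epsilon_1^{q-1}\epsilon_M\leq\frac12$. The far past of $\gamma$ is a concatenation of infinitely many such unions. Every point of $\gamma$ is thus the end of segments of arbitrarily small norm.
\end{proof}

\section{Computing the brackets for maximal laminations}
\label{sect:Examples}

In this section $\lambda$ is maximal, and we evaluate the right-hand side of Theorem~\ref{thm:Main}. Each region $U$ is a triangle, and $w_U$ is the product of its three corner holonomies.

\subsection{Pleated surfaces}
\label{subsect:Pleated}

Let $G=\PGL(\C)$, with $h_\beta=\diag(n-1,n-3,\dots,1-n)$ and $B(X,Y)=2n\Tr XY$ on traceless matrices. A framing gives a forward and a backward flag on each oriented leaf. By Lemma~\ref{lem:Jumps}, each vertex $x$ of a triangle carries a single flag $F_x$.

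On each side, use the projective basis whose ascending flag is that of the forward endpoint, whose descending flag is that of the backward endpoint, and whose vectors add up to a generator of the line of the third flag. These frames are adapted. Let $S_a$ be the traceless part of the diagonal matrix with $a$ entries $1$ followed by $n-a$ entries $0$. Then $B(S_a,S_{a'})=2C_{aa'}$.

The elements $v_J$ of Lemma~\ref{lem:Jumps} are the elementary slithering maps of \cite{BD}. By \eqref{eqn:Regluing}, the matrix $g_e^{-1}$ therefore expresses the slithered right frame of $e$ in the left frame. It is antidiagonal; let $y_a$ be its nonzero entry in row $a$. The double ratio that defines the shearing invariant \cite[\S4.2]{BSZ} reads $\exp\sigma^a(e)=-y_a/y_{a+1}$. Hence
\begin{equation}
\label{eqn:Shear}
d(g_e^{-1})\,g_e=\sum_ad\sigma^a(e)\,S_a.
\end{equation}

Let a triangle have vertices $x$, $y$, $z$ in counterclockwise order, with corner holonomies $b_x$, $b_y$, $b_z$. Let $\tau^{abc}$ be the logarithms of the triple ratios of $(F_x,F_y,F_z)$. For the decomposition $\C^n=F_x^{(a)}\oplus F_y^{(b)}\oplus F_z^{(c)}$, the \emph{eruptions} are
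$$
\mathsf L^{abc}(t)=\mathrm e^{-t}\oplus1\oplus1,\qquad\mathsf R^{abc}(t)=1\oplus\mathrm e^t\oplus1.
$$
We denote their derivatives at $0$ in $\g$ by $\dot{\mathsf L}^{abc}$ and $\dot{\mathsf R}^{abc}$. We use two facts of linear algebra. They are stated in \cite{BSZ} for real flags, and extend to complex flags because they are algebraic identities.
\begin{itemize}
\item $\mathsf L^{abc}(t)$ fixes $F_x$, $\mathsf R^{abc}(t)$ fixes $F_y$, and both fix the lines of the three flags. They send $F_z$ to the same flag. Replacing $F_z$ by this flag adds $t$ to $\tau^{abc}$ and preserves the other triple ratios. See \cite{SWZ} and \cite[\S3.3]{BSZ}.
\item $B(\dot{\mathsf R}^{abc},\dot{\mathsf L}^{a'b'c'})-B(\dot{\mathsf R}^{a'b'c'},\dot{\mathsf L}^{abc})=2C^{abc}_{a'b'c'}$. See \cite[\S6.3]{BSZ}.
\end{itemize}

\begin{proof}[Proof of Corollary~{\upshape\ref{cor:Pleated}}, given Theorem~{\upshape\ref{thm:Main}}]
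An eruption fixes the frame of the side $xy$, moves that of $yz$ by $\mathsf R^{abc}(t)$, and moves that of $zx$ by $\mathsf L^{abc}(t)$. In the frame of $xy$, the last two frames are $b_y$ and $b_yb_z=b_x^{-1}$. Thus
\begin{equation}
\label{eqn:Eruption}
db_y\,b_y^{-1}=\sum d\tau^{abc}\,\dot{\mathsf R}^{abc},\qquad
d(b_x^{-1})\,b_x=\sum d\tau^{abc}\,\dot{\mathsf L}^{abc}.
\end{equation}
For $w_U=b_yb_zb_x$, these two forms are $\eta_1$ and $\eta_1+\eta_2$. Therefore
$$
[w_U]=\tfrac12B\big(\eta_1\wedge(\eta_1+\eta_2)\big)=\sum\tfrac12C^{abc}_{a'b'c'}\,d\tau^{abc}\wedge d\tau^{a'b'c'}.
$$

Now let $s$ be the corner at $x$, so that $b_s=b_x$. Its term is $[g_\rl^{-1}|\ell_s^{-1}|g_\rr^{-1}]$, by Lemma~\ref{lem:Bracket}(2). The form $d(\ell_s^{-1})\ell_s$ is the diagonal part of $d(b_s^{-1})b_s$, and $\dot{\mathsf L}^{abc}$ acts as $-S_a$ on the graded pieces of $F_x$. The Levi connection preserves these graded pieces. By \eqref{eqn:Shear} and \eqref{eqn:Eruption}, the three $1$--forms of this bracket are consequently
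$$
\sum_ad\sigma^a(e_s^\Left)S_a,\qquad-\sum_adt^a(s)S_a,\qquad\sum_ad\sigma^a(e_s^\Right)S_a.
$$
Substituting in \eqref{eqn:Bracket} gives the last two lines of the formula.
\end{proof}

\subsection{Maximal representations}

Let $G=\Sp$ and $h_\beta=\diag(I,-I)$. A maximal representation is Anosov for the stabilizer of a Lagrangian, and the Lagrangians at the vertices of each triangle form a triple of extremal Maslov index \cite{BILW}. Such triples form one open orbit for each sign of the index. For a suitable $\epsilon=\pm1$, the matrix
$$
b=\begin{pmatrix}-I&\epsilon I\\-\epsilon I&0\end{pmatrix}
=\begin{pmatrix}I&\epsilon I\\0&I\end{pmatrix}\ell,
\qquad\text{with }\ell=\begin{pmatrix}0&\epsilon I\\-\epsilon I&0\end{pmatrix},
$$
has order $3$ and cyclically permutes a standard triple of that orbit. In each triangle, choose a frame on one side in which the triple is standard, and multiply it by $b$ and $b^2$ to get frames on the other two sides. These frames are adapted and can be chosen smoothly in families. They satisfy $b_s=b$ and $\ell_s=\ell$ at every corner.

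Define $A_e$ by $\ell g_e=D_e=\diag\big(A_e,(A_e^{\mathsf T})^{-1}\big)$. The relations $g_{\overline e}=g_e^{-1}$ and $g_\ro=g_\rr\ell g_\rl$ become $A_{\overline e}=-A_e^{\mathsf T}$ and $A_\ro=A_\rr A_\rl$.

\begin{proof}[Proof of Corollary~{\upshape\ref{cor:Maximal}}, given Theorem~{\upshape\ref{thm:Main}}]
The $b_s$ are constant, so $[w_U]=0$. Since $\ell$ is constant,
$$
[g_\rr|\ell|g_\rl]=\tfrac12\Tr\big(D_\rr^{-1}dD_\rr\wedge dD_\rl\,D_\rl^{-1}\big)=\Tr\big(A_\rr^{-1}dA_\rr\wedge dA_\rl\,A_\rl^{-1}\big).
$$
Exchanging the two factors changes the sign.
\end{proof}

\section{Proof of the main theorem}
\label{sect:Proof}

By Theorem~\ref{thm:Coordinates}, every class in $H^1(S;\g_{\Ad\rho})$ is represented by a first order variation of a point of $\X$ and of the $x_j$. By Lemma~\ref{lem:Cellular}, Theorem~\ref{thm:Main} then follows from the next statement.

\begin{thm}
\label{thm:Main2}
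As $2$--forms on $\X$, with $\wh g_e$ and $b_s$ defined by \eqref{eqn:Regluing},
$$
\sum_s[\wh g_\rr|b_s|\wh g_\rl]=\sum_s[g_\rr|\ell_s|g_\rl].
$$
\end{thm}

\begin{proof}
For a finite set $\J=\{J_1<\dots<J_m\}$ of gaps of $K_e$, put
$$
\wh g_e^{\,\J}=u_{J_1}\cdots u_{J_m}g_e,\qquad\alpha_e^\J=[u_{J_1}|\cdots|u_{J_m}|g_e].
$$
Let $\J$ exhaust the gaps. By Lemma~\ref{lem:Smooth}, $\wh g_e^{\,\J}$ converges to $\wh g_e$ together with its derivative. In the expression \eqref{eqn:Bracket} for $\alpha_e^\J$, the $1$--form attached to a gap $J$ converges, and it is $O(\delta(J)\theta^{\delta(J)})$ uniformly in $\J$. The $1$--form attached to $g_e$ is bounded and also converges. By dominated convergence, $\alpha_e^\J$ tends to a $2$--form $\alpha_e$.

By Lemma~\ref{lem:Bracket}(2), we have $-\alpha_e^\J=[g_e^{-1}|u_{J_m}^{-1}|\cdots|u_{J_1}^{-1}]$. Use Lemma~\ref{lem:Bracket}(3) to move $g_e^{-1}$ to the end of this bracket. By (R1), the result is $\alpha_{\overline e}^\J$. In the limit,
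\begin{equation}
\label{eqn:Reverse}
\alpha_{\overline e}=-\alpha_e.
\end{equation}

Now fix a switch $s$, and finite sets $\J=\{J_1<\dots<J_m\}$ and $\J'=\{J_1'<\dots<J_{m'}'\}$ of gaps of $K_\rr$ and $K_\rl$. They determine the set $\J''=\J\cup\{J_s\}\cup\J'$ of gaps of $K_\ro$. (At an auxiliary switch, $\J''=\J$ and $\alpha_\rl=0$.) We compute the bracket
$$
\big[\,u_{J_1}|\cdots|u_{J_m}|\,g_\rr\,|\,u_s\,|\,\ell_s\,|\,u_{J_1'}|\cdots|u_{J_{m'}'}|\,g_\rl\,\big]
$$
in two ways.

First, group its entries into three blocks, with products $\wh g_\rr^{\,\J}$, $b_s$ and $\wh g_\rl^{\,\J'}$. Since $[u_s|\ell_s]=0$, Lemma~\ref{lem:Bracket}(1) shows that it is equal to
$$
\alpha_\rr^\J+\alpha_\rl^{\J'}+\big[\wh g_\rr^{\,\J}\big|\,b_s\,\big|\wh g_\rl^{\,\J'}\big].
$$

Second, move $\ell_s$ and then $g_\rr$ to the right of all the unipotent entries. By Lemma~\ref{lem:Bracket}(3), this does not change the bracket. By (R2), the new entries are the elements attached to the gaps of $\J''$, in order, followed by $g_\rr$, $\ell_s$, $g_\rl$. These last three have product $g_\ro$, and grouping them gives
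$$
\alpha_\ro^{\J''}+[g_\rr|\ell_s|g_\rl].
$$

Passing to the limit, we obtain
$$
[\wh g_\rr|b_s|\wh g_\rl]-[g_\rr|\ell_s|g_\rl]=\alpha_\ro-\alpha_\rr-\alpha_\rl.
$$
By \eqref{eqn:Reverse}, the right-hand side is the sum of the $\alpha_e$ over the branches at $s$, each oriented away from $s$. In the sum over all switches, every branch occurs once with each orientation. The total is $0$, again by \eqref{eqn:Reverse}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:Main2} involves only the flat bundle over $\Phi$, and does not use the equations $w_U=1$. This is why obstructed cohomology classes, at singular points of the character variety, need no separate treatment.
\end{rem}

\begin{thebibliography}{MMMZ}

\bibitem[AGRW]{AGRW} D. Alessandrini, O. Guichard, E. Rogozinnikov and A. Wienhard, \emph{Noncommutative coordinates for symplectic representations}, arXiv:1911.08014.

\bibitem[AMM]{AMM} A. Alekseev, A. Malkin and E. Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998).

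\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem[BK]{BK} M. Bertola and D. Korotkin, \emph{Extended Goldman symplectic structure in Fock-Goncharov coordinates}, arXiv:1910.06744.

\bibitem[Boa]{Boa} P. Boalch, \emph{Geometry and braiding of Stokes data; fission and wild character varieties}, Ann. of Math. \textbf{179} (2014).

\bibitem[Bon]{Bon} F. Bonahon, \emph{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form}, Ann. Fac. Sci. Toulouse Math. \textbf{5} (1996).

\bibitem[BD]{BD} F. Bonahon and G. Dreyer, \emph{Hitchin characters and geodesic laminations}, Acta Math. \textbf{218} (2017).

\bibitem[BSZ]{BSZ} F. Bonahon, Y. S\"ozen and H. Zeybek, \emph{The symplectic structure of the $\PGL(\R)$--Hitchin component}, arXiv:2409.04905.

\bibitem[BILW]{BILW} M. Burger, A. Iozzi, F. Labourie and A. Wienhard, \emph{Maximal representations of surface groups: symplectic Anosov structures}, Pure Appl. Math. Q. \textbf{1} (2005).

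\bibitem[CF]{CF} A. Calderon and J. Farre, \emph{Shear-shape cocycles for measured laminations and ergodic theory of the earthquake flow}, arXiv:2102.13124.

\bibitem[CEG]{CEG} R. D. Canary, D. B. A. Epstein and P. Green, \emph{Notes on notes of Thurston}, London Math. Soc. Lecture Note Ser. \textbf{111}, Cambridge Univ. Press, 1987.

\bibitem[Fen]{Fen} A. Fenyes, \emph{A dynamical perspective on shear-bend coordinates}, arXiv:1510.05757.

\bibitem[GMN]{GMN} D. Gaiotto, G. W. Moore and A. Neitzke, \emph{Spectral networks}, arXiv:1204.4824.

\bibitem[Gol]{Gol} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984).

\bibitem[GW]{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012).

\bibitem[HM]{HM} J. Horn and M. M\"oller, \emph{Betti abelianization for closed surfaces}, with an appendix joint with E. Rogozinnikov, arXiv:2612.19268.

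\bibitem[Lab]{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006).

\bibitem[MMMZ]{MMMZ} S. Maloni, G. Martone, F. Mazzoli and T. Zhang, \emph{$d$--pleated surfaces and their shear-bend coordinates}, arXiv:2305.11780.

\bibitem[PH]{PH} R. C. Penner and J. L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. \textbf{125}, Princeton Univ. Press, 1992.

\bibitem[Pfe]{Pfe} M. Pfeil, \emph{Cataclysms for Anosov representations}, arXiv:2112.05386.

\bibitem[\v Sev]{Sev} P. \v Severa, \emph{Moduli spaces of flat connections and Morita equivalence of quantum tori}, arXiv:1106.1366.

\bibitem[SB]{SB} Y. S\"ozen and F. Bonahon, \emph{The Weil-Petersson and Thurston symplectic forms}, Duke Math. J. \textbf{108} (2001).

\bibitem[SWZ]{SWZ} Z. Sun, A. Wienhard and T. Zhang, \emph{Flows on the $\mathrm{PGL}(V)$--Hitchin component}, arXiv:1709.03580.

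\bibitem[SZ]{SZ} Z. Sun and T. Zhang, \emph{The Goldman symplectic form on the $\mathrm{PGL}(V)$--Hitchin component}, arXiv:1709.03589.

\bibitem[Wan]{Wan} T. Wang, \emph{Anosov representations over closed subflows}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[Wol]{Wol} S. Wolpert, \emph{On the Weil-Petersson geometry of the moduli space of curves}, Amer. J. Math. \textbf{107} (1985).

\end{thebibliography}

\end{document}
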